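\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\varep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{Stable and Extremal Solutions\\ in Convex and Semiconvex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the extremal solution of $-\Delta u=\lambda f(u)$ with zero Dirichlet data
is Lipschitz continuous in every bounded convex or semiconvex domain of $\R^d$, $d\le 9$.
The nonlinearity is nondecreasing but need not be convex.
The result follows from a H\"older estimate for stable solutions in which the curvature
of the boundary enters only through a lower bound.
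\end{abstract}

\section{Introduction}

This paper is devoted to the following theorem.

\begin{thm}\label{main}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded convex domain or, more generally, a bounded semiconvex domain.
Let $f:[0,\infty)\to(0,\infty)$ be continuous and nondecreasing, with $f(t)/t\to\infty$ as $t\to\infty$.
Let $u^*$ be the extremal solution of
\begin{equation}\label{gelfand}
-\Delta u=\lambda f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
If $d\le 9$, then $u^*$ is bounded and Lipschitz continuous on $\overline\Omega$.
In every dimension, $u^*\in W_0^{1,2d/(d-1)}(\Omega)$.
\end{thm}

A Lipschitz domain is called \emph{semiconvex} if, for some $R>0$, every boundary point lies on
the boundary of an open ball of radius $R$ disjoint from $\Omega$ (see \cite{MMY}).
All bounded convex domains and all bounded $C^{1,1}$ domains are semiconvex.
To define $u^*$, let $\lambda^*\in(0,\infty)$ be the supremum of the $\lambda$ for which
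(\ref{gelfand}) has a nonnegative solution in $H^1_0(\Omega)\cap L^\infty(\Omega)$.
For $0<\lambda<\lambda^*$, monotone iteration from $0$ produces the smallest such solution $u_\lambda$.
It increases with $\lambda$, and $u^*=\lim_{\lambda\uparrow\lambda^*}u_\lambda$ (see \cite{Dupaigne}).
The restriction $d\le9$ is sharp: if $d\ge10$, $f(t)=e^t$ and $\Omega$ is the unit ball,
then $u^*=-2\log|x|$ \cite{JL}.

Brezis \cite{Brezis} asked whether $u^*$ is always bounded in low dimensions.
The question is one about stable solutions. A solution of $-\Delta u=f(u)$ in $\Omega$ is \emph{stable} if
\begin{equation}\label{stable}
\int_\Omega f'(u)\,\xi^2\,dx\le\int_\Omega|\nabla\xi|^2\,dx
\end{equation}
for all Lipschitz $\xi$ with compact support in $\Omega$.
After work of Crandall and Rabinowitz \cite{CR} on special nonlinearities, and of Nedev \cite{Nedev},
Cabr\'e \cite{Cabre2010} and Villegas \cite{Villegas} in dimensions $d\le4$,
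the question was answered by Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}.
They proved that if $d\le 9$, $f\ge0$ is locally Lipschitz and $u\in C^2(B_1)$ is a stable solution in the unit ball, then
\begin{equation}\label{interior}
\|u\|_{C^\beta(\overline{B}_{1/2})}\le C\|u\|_{L^1(B_1)},
\end{equation}
where $\beta>0$ and $C$ depend only on $d$ \cite[Theorem 1.2]{CFRS}.
They also obtained two global results. The first is an $L^\infty$ estimate in convex domains of class $C^1$,
by moving planes. The second is a H\"older estimate in $C^3$ domains, for $f$ nonnegative, nondecreasing and convex.
Cabr\'e \cite{Cabre2022} gave quantitative proofs, and Erneta \cite{Erneta} lowered $C^3$ to $C^{1,1}$, again for convex $f$.

These results leave out convex domains with edges or vertices, such as general convex polytopes.
They also leave out nonconvex $f$ in nonconvex domains, however smooth.
To the best of our knowledge both cases were open, and Theorem \ref{main} settles both.
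The case of an arbitrary Lipschitz domain is not addressed here.

Theorem \ref{main} is deduced from two a priori estimates.
Let $\mathcal D(M,r_0)$ be the class of bounded open sets $\Omega$ with the following property.
For each $Q\in\partial\Omega$, after a rigid motion that sends $Q$ to $0$,
$$
\Omega\cap B(0,r_0)=\{(x',x_d)\in B(0,r_0):\ x_d>\psi(x')\},
$$
where $\psi$ is $C^\infty$ on $\{|x'|<r_0\}$, $\psi(0)=0$, $|\nabla\psi|\le M$ and $\nabla^2\psi\ge-r_0^{-1}I$.
No upper bound for $\nabla^2\psi$ is imposed.

\begin{thm}\label{holder}
Let $2\le d\le9$ and $\Omega\in\mathcal D(M,r_0)$. Let $f\in C^2([0,\infty))$ be nonnegative and nondecreasing.
Let $u\in C^2(\overline\Omega)$ be a positive stable solution of $-\Delta u=f(u)$ in $\Omega$ with $u=0$ on $\partial\Omega$. Then
$$
\|u\|_{C^\alpha(\overline\Omega)}\le C\|u\|_{L^1(\Omega)},
$$
where $\alpha>0$ depends only on $d$ and $M$, and $C$ only on $d$, $M$ and $r_0$.
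\end{thm}

\begin{thm}\label{second}
Let $\Omega$, $f$ and $u$ be as in Theorem \ref{holder}, but with $d\ge2$ arbitrary. Then
$$
\int_\Omega|\nabla u||\nabla^2u|\,dx+\int_{\partial\Omega}|\nabla u|^2\,d\sigma
+\|\nabla u\|^2_{L^{2d/(d-1)}(\Omega)}\le C\|u\|_{L^1(\Omega)}^2,
$$
where $C$ depends only on $d$, $M$ and $r_0$.
\end{thm}

Monotonicity of $f$ cannot be dropped from Theorem \ref{holder}. The solutions of $-\Delta u=k(1-u)$
with zero boundary values are stable, satisfy $0<u<1$, and tend to $1$ in $\Omega$ as $k\to\infty$.

Our starting point is the method used by Geng and Shen \cite{GS}, following Maz'ya \cite{Mazya},
for the Neumann problem in convex domains.
They integrate a divergence identity for a vector field $\mathbf v$, built from $\nabla u$, against a nonlinear weight $\Psi(|\mathbf v|^2)$.
The curvature appears only in a boundary term of favorable sign.
The outcome is a reverse H\"older inequality for $\nabla u$ with a constant independent of the curvature,
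which therefore survives approximation by smooth domains.
Related estimates for the Stokes system appear in \cite{GS2,MP}.

We apply this idea with a weight that depends on the direction of $\nabla u$ instead of its length.
Such a weight can be paired with (\ref{stable}).
Stability controls the curvature of the level sets where $\nabla u$ points away from the normals to $\partial\Omega$.
The divergence identity controls it in the remaining directions, and its boundary term is the mean curvature,
again with the favorable sign.
This extends the inequality of Sternberg and Zumbrun \cite{SZ} up to a convex boundary (Lemma \ref{key}).
The extension is used twice. It gives a reverse H\"older inequality for $\nabla u$, and it allows $x\cdot\nabla u$ to be used
in (\ref{stable}) when $\partial\Omega$ is merely close to a cone.
A semiconvex boundary is close to a cone at all but a bounded number of scales.
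Finally, a bound for $\Delta u$ in $L^{5/4}$ (Lemma \ref{laplacian}) replaces the convexity of $f$.

Several steps are adapted from earlier work.
From \cite{CFRS} we take the use of $\dv(|\nabla u|\nabla u)$, test functions of the type $|\nabla u|-\partial_du$ and
$|x|^{1-d/2}x\cdot\nabla u$, and the comparison of $\nabla u$ with its radial part by compactness.
The control of the energy through $\int|\nabla u||\nabla^2u|$ follows \cite{Cabre2022}.
Counting the nonconical scales is a device from quantitative stratification \cite{CN}.

\section{Second-order estimates on smooth semiconvex domains}

Write $B_r=B(0,r)$. In this section and the next, $\psi$ is a smooth function on $\{|x'|<8\}$ with
\begin{equation}\label{psi}
\psi(0)=0,\qquad|\nabla\psi|\le M,\qquad\nabla^2\psi\ge-I,
\end{equation}
and
$$
D=\{x\in B_8:x_d>\psi(x')\},\qquad\Gamma=\{x\in B_8:x_d=\psi(x')\}.
$$
Let $n$ be the outward unit normal on $\Gamma$ and $H=\dv_\Gamma n$ the mean curvature.
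Thus $H\ge0$ if $\psi$ is convex, and $H\ge-(d-1)$ under (\ref{psi}).

We call $u$ \emph{admissible} if, for some such $\psi$, it belongs to $C^3(D\cup\Gamma)\cap H^1(D)$, is positive in $D$,
vanishes on $\Gamma$, and is a stable solution of $-\Delta u=f(u)$ in $D$ for some nonnegative nondecreasing $f\in C^2([0,\infty))$.
If $u$ is admissible, so is $a\,u(rx)$ for $a>0$ and $0<r\le1$.
We extend $u$ by zero to $B_8$. Volume integrals are taken over the part of the indicated set that lies in $D$.
Unless stated otherwise, constants depend only on $d$ and $M$.

Set $s=|\nabla u|$. Where $s>0$, let
$$
\nu=\frac{\nabla u}{s},\qquad\A^2=|\nabla^2u|^2-|\nabla s|^2=s^2|\nabla\nu|^2,
$$
and let $\A=0$ elsewhere. By Hopf's lemma, $s>0$ and $\nu=-n$ on $\Gamma$.
With $L=\Delta+f'(u)$, differentiation of the equation gives
\begin{equation}\label{jacobi}
L(\partial_iu)=0,\qquad L(x\cdot\nabla u)=-2f(u),\qquad Ls=\A^2/s\ \text{ on }\{s>0\}.
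\end{equation}
On $\{s>0\}$ we also have $\nabla s=(\nu\cdot\nabla s)\nu+s(\nu\cdot\nabla)\nu$ and $\Delta u=\nu\cdot\nabla s+s\dv\nu$. Hence
\begin{equation}\label{pointwise}
\dv(s\nabla u)=2s\Delta u-s^2\dv\nu,\qquad|\nabla^2u|\le f(u)+C\A\quad\text{ on }\{s>0\}.
\end{equation}

Our aim in this section is the next theorem.

\begin{thm}\label{local}
Let $d\ge2$ and let $u$ be admissible. Then
\begin{equation}\label{local-1}
\int_{B_4}\big(\A^2+s|\nabla^2u|\big)\,dx+\int_{\Gamma\cap B_4}s^2\,d\sigma\le C\int_{B_8}s^2\,dx.
\end{equation}
Consequently the field $V=s\nabla u$, extended by zero, satisfies
\begin{equation}\label{local-2}
\|V\|_{BV(B_4)}+\Big\{\int_{B_4}|\nabla u|^{\frac{2d}{d-1}}\,dx\Big\}^{\frac{d-1}{d}}\le C\int_{B_8}|\nabla u|^2\,dx.
\end{equation}
\end{thm}

We first record the form in which stability will be used.

\begin{lemma}\label{test}
Let $\eta$ be Lipschitz with compact support in $B_8$.
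Let $w$ be locally Lipschitz on $D\cup\Gamma$, with $w\le0$ on $\Gamma\cap\operatorname{supp}\eta$.
Suppose that $w$ is $C^2$ on $\{w>0\}$ and that $w\Delta w$ is bounded on $\{w>0\}\cap\operatorname{supp}\eta$. Then
$$
\int_{\{w>0\}}w\,(Lw)\,\eta^2\,dx\le\int w_+^2|\nabla\eta|^2\,dx.
$$
\end{lemma}

\begin{proof}
For $t>0$ let $w_t=(w-t)_+$. Then $w_t\eta$ has compact support in $D\cap\{w>0\}$.
Integration by parts and (\ref{stable}) give
$$
-\int w_t\eta^2\Delta w=\int|\nabla(w_t\eta)|^2-\int w_t^2|\nabla\eta|^2
\ge\int f'(u)w_t^2\eta^2-\int w_t^2|\nabla\eta|^2.
$$
Let $t\to0$ and use dominated convergence.
\end{proof}

We will apply the lemma to functions $w=X\cdot\nabla u+bs$, where $X$ is an affine vector field and $b\in\R$.
For these, $|w|\le Cs$ and $|\Delta w|\le C(1+1/s)$ on the support of $\eta$, with $C$ depending on $u$.
So only the sign on $\Gamma$ has to be checked.

The following lemma plays the role of \cite[Lemma 2.1]{GS}.

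\begin{lemma}\label{key}
Let $K=\sqrt{1+M^2}$ and $\eta\in C_0^\infty(B_8)$. Then
\begin{equation}\label{key-0}
\int\A^2\eta^2\,dx+K\int_\Gamma H\nu_d\,s^2\eta^2\,d\sigma
\le C\int s^2|\nabla\eta|^2\,dx+C\int_\Gamma s^2|\eta||\nabla\eta|\,d\sigma.
\end{equation}
\end{lemma}

\begin{proof}
On $\Gamma$ we have $\nu_d\ge1/K$, so $w=s-K\partial_du\le0$ there.
By (\ref{jacobi}), $Lw=\A^2/s$. Lemma \ref{test} yields
\begin{equation}\label{key-1}
\int(1-K\nu_d)_+\A^2\eta^2\le(1+K)^2\int s^2|\nabla\eta|^2.
\end{equation}

To reach the other directions, consider on $\{s>0\}$ the field
$$
Y=(\partial_du)\nabla s-s\nabla\partial_du=-s^2\nabla\nu_d.
$$
Then $|Y|\le s\A$. By (\ref{jacobi}) the terms containing $f'$ cancel in its divergence, and $\dv Y=\nu_d\A^2$.
It follows that
\begin{equation}\label{key-2}
\int\nu_d\A^2\eta^2\,dx=\int_\Gamma(Y\cdot n)\eta^2\,d\sigma-\int Y\cdot\nabla\eta^2\,dx.
\end{equation}
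To justify this near $\{s=0\}$, insert a factor $\chi(s/t)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.
The extra term is at most $C\int_{\{t<s<2t\}}|\nabla^2u|^2\eta^2$, which tends to $0$ with $t$.

Let $e_T=e_d-n_dn$ be the tangential part of $e_d$ on $\Gamma$.
Since $n=-\nu$ and $s(\nu\cdot\nabla)\nu$ is the tangential part of $\nabla s$,
$$
Y\cdot n=s^2(\nu\cdot\nabla)\nu_d=\tfrac12\,e_T\cdot\nabla(s^2)\quad\text{ on }\Gamma.
$$
Moreover $\dv_\Gamma e_T=-n_dH=\nu_dH$. An integration by parts on $\Gamma$ therefore gives
\begin{equation}\label{key-3}
\int_\Gamma(Y\cdot n)\eta^2\,d\sigma=-\frac12\int_\Gamma H\nu_d\,s^2\eta^2\,d\sigma-\frac12\int_\Gamma s^2\,e_T\cdot\nabla\eta^2\,d\sigma.
\end{equation}

Now add $K$ times (\ref{key-2}) to (\ref{key-1}). Using (\ref{key-3}) and $(1-K\nu_d)_++K\nu_d\ge1$, we obtain
$$
\aligned
\int\A^2\eta^2+\frac K2\int_\Gamma H\nu_ds^2\eta^2
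&\le(1+K)^2\int s^2|\nabla\eta|^2+2K\int s\A|\eta||\nabla\eta|\\
&\qquad+K\int_\Gamma s^2|\eta||\nabla\eta|.
\endaligned
$$
The second term on the right is at most $\frac12\int\A^2\eta^2+2K^2\int s^2|\nabla\eta|^2$, and (\ref{key-0}) follows.
\end{proof}

The last term in (\ref{key-0}) is handled by a Rellich identity.

\begin{lemma}\label{rellich}
We have $\int_{\Gamma\cap B_6}s^2\,d\sigma\le C\int_{B_8}s^2\,dx$.
\end{lemma}

\begin{proof}
Let $F(t)=\int_0^tf$. The field $(\frac12s^2-F(u))e_d-(\partial_du)\nabla u$ is divergence free in $D$.
Its normal component on $\Gamma$ is $\frac12\nu_ds^2\ge s^2/(2K)$.
Integrating against a nonnegative $\eta\in C_0^\infty(B_7)$ with $\eta=1$ on $B_6$, we find
$$
\int_{\Gamma\cap B_6}s^2\le C\int_{B_7}\big(s^2+F(u)\big).
$$
Since $f$ is nondecreasing, $F(u)\le uf(u)$. If $\zeta\in C_0^\infty(B_8)$ equals $1$ on $B_7$, then
$$
\int uf(u)\zeta^2=\int\nabla u\cdot\nabla(u\zeta^2)\le C\int_{B_8}(s^2+u^2).
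$$
Finally, $u$ vanishes on $B_8\cap\{x_d<-M|x'|\}$, so Poincar\'e's inequality gives
\begin{equation}\label{poincare}
\int_{B_r}u^2\le Cr^2\int_{B_r}s^2\qquad\text{for }0<r\le8.
\end{equation}
The lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{local}.}
Use Lemma \ref{key} with $\eta\in C_0^\infty(B_6)$ equal to $1$ on $B_5$.
Since $H\ge-(d-1)$, Lemma \ref{rellich} gives $\int_{B_5}\A^2\le C\int_{B_8}s^2$.

Next take $\eta\in C_0^\infty(B_5)$ equal to $1$ on $B_4$.
The field $s\nabla u$ is $C^1$ on $D\cup\Gamma$, and its divergence vanishes where $s=0$. By (\ref{pointwise}),
$$
2\int sf(u)\eta^2\le\int_\Gamma s^2\eta^2+\int s^2|\nabla\eta^2|+C\int s\A\eta^2\le C\int_{B_8}s^2.
$$
Together with the second formula in (\ref{pointwise}), this proves (\ref{local-1}).
In $D$ we have $|\nabla V|\le Cs|\nabla^2u|$, and the jump of $V$ across $\Gamma$ has size $s^2$.
Hence (\ref{local-2}) follows from (\ref{local-1}) and the embedding $BV(B_4)\subset L^{d/(d-1)}(B_4)$.
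\qed

\begin{remark}\label{rem-interior}
Suppose that $u$ is a stable solution in the whole ball $B_8$.
Then (\ref{key-1}) holds with $K=0$, and the proof above gives (\ref{local-1}) without the boundary term.
This interior estimate is known \cite{CFRS,Cabre2022}.
\end{remark}

We shall pass from $V$ back to $\nabla u$ by the elementary inequality
\begin{equation}\label{vector}
|a-b|^2\le2\,\big||a|a-|b|b\big|\qquad\text{for }a,b\in\R^d.
\end{equation}

\section{Decay of the energy at the boundary}

Throughout this section $3\le d\le9$. For an admissible $u$ we write
$$
E(r)=r^{2-d}\int_{B_r}|\nabla u|^2\,dx,\qquad z=x\cdot\nabla u.
$$
We will establish the following decay estimate.

\begin{thm}\label{decay}
There exist $\alpha>0$ and $C$, depending only on $d$ and $M$, such that
$E(r)\le Cr^{2\alpha}E(8)$ for every admissible $u$ and every $0<r\le8$.
\end{thm}

For $0<r\le1$, we say that the scale $r$ is \emph{$\varep$-conical} if $|x\cdot n|\le\varep r$ on $\Gamma\cap B_{4r}$.

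\begin{lemma}\label{radial}
Suppose that the scale $1$ is $\varep$-conical. Then for $0<t\le\rho\le2$,
\begin{equation}\label{radial-0}
E(t)+\int_{B_\rho\setminus B_t}|x|^{-d}z^2\,dx\le C_1E(2\rho)+C_1\varep\,t^{2-d}E(8).
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta$ be Lipschitz with compact support in $B_4$, and let $w^\pm=\pm z-\varep s$.
On $\Gamma\cap B_4$ we have $|z|=|x\cdot n|s\le\varep s$, so $w^\pm\le0$ there. By (\ref{jacobi}),
$$
Lw^\pm=\mp2f(u)-\varep\A^2/s.
$$
Let $z_\varep=(w^+)_+-(w^-)_+$. In $B_4$,
$$
(w^+)_++(w^-)_+=|z_\varep|\le|z|\le4s,\qquad|z_\varep-z|\le\varep s.
$$
Apply Lemma \ref{test} to $w^+$ and to $w^-$, and add the results. This gives
\begin{equation}\label{radial-1}
-2\int f(u)z\,\eta^2\le\int z^2|\nabla\eta|^2+\varep\int\big(4\A^2+2sf(u)\big)\eta^2.
\end{equation}
On the other hand, $\dv(2z\nabla u-s^2x)=2z\Delta u-(d-2)s^2$, and so
$$
-2\int f(u)z\,\eta^2=\int\big\{(d-2)s^2\eta^2+(s^2x-2z\nabla u)\cdot\nabla\eta^2\big\}+\int_\Gamma(x\cdot n)s^2\eta^2.
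$$
The last term here and the last term in (\ref{radial-1}) are controlled by Theorem \ref{local}. Thus
\begin{equation}\label{radial-2}
\int\big\{(d-2)s^2\eta^2+(s^2x-2z\nabla u)\cdot\nabla\eta^2-z^2|\nabla\eta|^2\big\}\le C\varep\|\eta\|_\infty^2E(8).
\end{equation}

Choose $\eta=\max(|x|,t)^{1-d/2}\zeta(x/\rho)$, where $\zeta\in C_0^\infty(B_2)$, $0\le\zeta\le1$ and $\zeta=1$ on $B_1$.
In $B_t$ the integrand in (\ref{radial-2}) equals $(d-2)t^{2-d}s^2$. In $B_\rho\setminus B_t$ it equals
$$
\frac{(d-2)(10-d)}{4}\,|x|^{-d}z^2.
$$
In $B_{2\rho}\setminus B_\rho$ its absolute value is at most $C\rho^{2-d}s^2$.
Since $3\le d\le9$, we obtain (\ref{radial-0}).
\end{proof}

The next two lemmas show that the radial derivative controls the whole gradient.

\begin{lemma}\label{laplacian}
Let $u$ be admissible with $E(8)\le1$. Let $B$ be a ball with $2B\subset D\cap B_4$.
Then $\|\Delta u\|_{L^{5/4}(B)}\le C$, where $C$ depends only on $d$, $M$ and the radius of $B$.
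\end{lemma}

\begin{proof}
Fix $\zeta\in C_0^\infty(2B)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B$. For $A\ge1$ let
$$
h=\min(f(u),A),\qquad m=f'(u)\mathbf 1_{\{f(u)<A\}}.
$$
Then $0\le m\le f'(u)$ and $\nabla h=m\nabla u$ a.e. By stability, $\int m\zeta^2\le C$. By Theorem \ref{local},
$$
\int ms^3\zeta^2=\int\nabla h\cdot V\zeta^2=-\int h\dv(V\zeta^2)\le CA.
$$
H\"older's inequality now gives $\int ms^2\zeta^2\le CA^{2/3}$.
Test the equation with $h\zeta^2$. Since $h\le f(u)$, Theorem \ref{local} yields
$$
\int f(u)h\zeta^2=\int ms^2\zeta^2+\int h\nabla u\cdot\nabla\zeta^2\le CA^{2/3}+C\int_{B_4}sf(u)\le CA^{2/3}.
$$
Therefore $|B\cap\{f(u)>A\}|\le CA^{-4/3}$ for all $A\ge1$. As $5/4<4/3$, the lemma follows.
\end{proof}

\begin{lemma}\label{compact}
For each $\kappa>0$ there exists $C_\kappa$, depending only on $d$, $M$ and $\kappa$, such that every admissible $u$ satisfies
$$
E(1)\le\kappa E(8)+C_\kappa\int_{B_2\setminus B_1}|x|^{-d}z^2\,dx.
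$$
\end{lemma}

\begin{proof}
Let $S=\{1<|x|<2\}$. If the lemma fails, there are admissible $u_k$, with data $\psi_k$ and $f_k$, such that
$$
E_k(8)=1,\qquad E_k(1)\ge\kappa,\qquad\int_S|x\cdot\nabla u_k|^2\to0.
$$
We pass to subsequences freely.
We may assume that $\psi_k$ converges uniformly to a Lipschitz function $\psi_\infty$.
Let $G=B_4\cap\{x_d>\psi_\infty(x')\}$.
By (\ref{local-2}) the fields $|\nabla u_k|\nabla u_k$ converge in $L^1(B_4)$.
Hence, by (\ref{vector}) and (\ref{poincare}), $u_k\to v$ in $H^1(B_4)$ and a.e.
The limit is nonnegative, vanishes a.e. outside $G$, and satisfies
\begin{equation}\label{limit}
\int_{B_1}|\nabla v|^2\ge\kappa,\qquad x\cdot\nabla v=0\ \text{ in }S.
\end{equation}
By Lemma \ref{laplacian}, $f_k(u_k)$ converges weakly in $L^{5/4}_{\rm loc}(G)$ to $g=-\Delta v\ge0$.
In particular $v\in W^{2,5/4}_{\rm loc}(G)$.

We claim that $g$ is a function of $v$.
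By Helly's theorem, $f_k$ converges pointwise to a nondecreasing $f_\infty:[0,\infty)\to[0,\infty]$.
Let $Z$ be the countable set consisting of $0$ and the points of discontinuity of $f_\infty$.
If $u_k(x)\to v(x)\notin Z$, then $f_k(u_k(x))\to f_\infty(v(x))$, because each $f_k$ is monotone.
Weak and pointwise limits agree, so $g=f_\infty(v)$ a.e. on $G\cap\{v\notin Z\}$.
On $G\cap\{v\in Z\}$ we have $\nabla v=0$ a.e., hence $\nabla^2v=0$ a.e., and so $g=0$ a.e. This proves the claim.

By (\ref{limit}), $v$ depends only on $x/|x|$ in $S$. The claim then gives $x\cdot\nabla g=0$ in $S\cap G$, in the sense of distributions.
Since $|x|^2\Delta$ commutes with $x\cdot\nabla$, we also have $x\cdot\nabla(|x|^2g)=0$ there.
The two identities force $g=0$, so $v$ is harmonic in $S\cap G$.

Let $\zeta\in C_0^\infty(S)$ be radial. As $v$ vanishes below a Lipschitz graph, $v\zeta^2\in H_0^1(S\cap G)$. Therefore
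$$
\int|\nabla v|^2\zeta^2=-\int v\,\nabla v\cdot\nabla\zeta^2=0.
$$
Thus $v$ is constant in $S$, and the constant is $0$.
Every component of $G\cap B_2$ meets $S$, as one sees by moving in the direction $e_d$.
Since $v$ is nonnegative and superharmonic in $G$, the strong minimum principle gives $v=0$ in $B_2$.
This contradicts (\ref{limit}).
\end{proof}

\begin{lemma}\label{onestep}
There exist $\theta\in(0,1)$ and $\varep>0$, depending only on $d$ and $M$,
such that $E(\theta)\le\frac12E(8)$ whenever the scale $1$ is $\varep$-conical.
\end{lemma}

\begin{proof}
Normalize $E(8)=1$. Let $\kappa\in(0,1)$ and an integer $m\ge3$ be chosen below.
Set $\theta=2^{-m-1}$ and $\varep=\kappa\theta^{d-2}$. By (\ref{radial-0}) with $\rho=2$,
$$
E(t)+\int_{B_2\setminus B_t}|x|^{-d}z^2\le C_2\qquad\text{for }\theta\le t\le2,
$$
where $C_2$ does not depend on $\kappa$ or $m$. Hence for some $r=2^{-j}$ with $3\le j\le m$,
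$$
\int_{B_{2r}\setminus B_r}|x|^{-d}z^2\le\frac{C_2}{m-2}.
$$
Lemma \ref{compact}, applied to $u(rx)$, gives $E(r)\le C_2\{\kappa+C_\kappa/(m-2)\}$.
Now use (\ref{radial-0}) with $t=\theta$ and $\rho=r/2$:
$$
E(\theta)\le C_1C_2\Big\{\kappa+\frac{C_\kappa}{m-2}\Big\}+C_1\kappa.
$$
The right side is at most $1/2$ if we first take $\kappa$ small and then $m$ large.
\end{proof}

\begin{lemma}\label{count}
Let $\varep\in(0,1)$ and $\tau\in(0,1/2)$. The number of integers $j\ge1$ for which the scale $\tau^j$ is not $\varep$-conical
is bounded by a constant depending only on $d$, $M$ and $\varep$.
\end{lemma}

\begin{proof}
The function $\phi(x')=\psi(x')+\frac12|x'|^2$ is convex, vanishes at $0$, and has Lipschitz constant at most $M+8$. By convexity,
$$
0\le x'\cdot\nabla\phi(x')-\phi(x')\le\phi(2x')-2\phi(x')\qquad\text{for }|x'|<4.
$$
For $|y|\le4$ and $0<r\le1$ let $p_r(y)=\phi(ry)/r$.
These functions are nondecreasing in $r$, and are bounded and Lipschitz in $y$, uniformly in $r$.
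On $\Gamma$ we have $|x\cdot n|\le|x'\cdot\nabla\psi-\psi|$. Hence, for $r\le1/2$,
$$
|x\cdot n|\le2r\max_{|y|\le4}(p_{2r}-p_r)+8r^2\qquad\text{on }\Gamma\cap B_{4r}.
$$
Suppose that $r\le\varep/16$ is not $\varep$-conical. Then $\max(p_{2r}-p_r)\ge\varep/4$.
Since $p_{2r}-p_r$ is nonnegative and Lipschitz,
$$
\int_{|y|<4}(p_{2r}-p_r)\,dy\ge c(d,M,\varep)>0.
$$
The intervals $[\tau^j,2\tau^j]$ are disjoint. By monotonicity in $r$, the sum of these integrals over $r=\tau^j$ is at most $C(d,M)$.
Finally, at most $\log_2(16/\varep)$ indices have $\tau^j>\varep/16$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{decay}.}
Let $\theta$ and $\varep$ be given by Lemma \ref{onestep}, and let $\tau=\theta/8$.
If the scale $\tau^j$ is $\varep$-conical, that lemma applied to $u(\tau^jx)$ gives
$E(8\tau^{j+1})\le\frac12E(8\tau^j)$.
For every $j$ we have the trivial bound $E(8\tau^{j+1})\le\tau^{2-d}E(8\tau^j)$.
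By Lemma \ref{count}, the trivial bound is needed only a bounded number of times.
Thus $E(8\tau^j)\le C2^{-j}E(8)$ for all $j\ge0$, and the theorem holds with $\tau^{2\alpha}=1/2$.
\qed

\section{Proof of Theorems \ref{holder} and \ref{second}}

By Schauder estimates, $u\in C^3(\overline\Omega)$. Extend $u$ and $V=|\nabla u|\nabla u$ by zero to $\R^d$.
For each $Q\in\partial\Omega$, the function $u(Q+r_0x/8)$ is admissible after a rotation.
In this section constants may also depend on $r_0$. We write $\delta(x)=\operatorname{dist}(x,\R^d\setminus\Omega)$.

We begin with Theorem \ref{second}.
Cover $\{x\in\overline\Omega:\delta(x)<r_0/4\}$ by balls $B(Q,r_0/2)$ with $Q\in\partial\Omega$,
and the rest of $\Omega$ by balls $B(x,r_0/8)$ with $\delta(x)\ge r_0/4$.
This can be done so that the doubled balls have bounded overlap.
Theorem \ref{local} and Remark \ref{rem-interior} give
\begin{equation}\label{global}
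|DV|(\R^d)\le C\int_\Omega|\nabla u||\nabla^2u|+C\int_{\partial\Omega}|\nabla u|^2\le C\|\nabla u\|_2^2.
\end{equation}
By (\ref{vector}), it follows that
$$
\|\nabla u(\cdot+y)-\nabla u\|_2^2\le2\|V(\cdot+y)-V\|_1\le C|y|\,\|\nabla u\|_2^2\qquad\text{for }y\in\R^d.
$$
If $\varphi_h$ is a standard mollifier at scale $h$, then
$$
\|\nabla u\|_2\le\|\nabla u-\varphi_h*\nabla u\|_2+\|u*\nabla\varphi_h\|_2
\le Ch^{1/2}\|\nabla u\|_2+Ch^{-1-d/2}\|u\|_1.
$$
A small fixed $h$ yields $\|\nabla u\|_2\le C\|u\|_1$.
Theorem \ref{second} now follows from (\ref{global}) and the Sobolev inequality for $V$.

We turn to Theorem \ref{holder}. Normalize $\|u\|_1=1$.
If $d=2$, Theorem \ref{second} bounds $\nabla u$ in $L^4(\R^2)$, and Morrey's inequality gives the result with $\alpha=1/2$.

Let $3\le d\le9$. Theorem \ref{decay}, (\ref{poincare}) and the bound $\|\nabla u\|_2\le C$ show that
$$
r^{-d}\int_{B(Q,r)}u\,dx\le Cr^\alpha\qquad\text{for }Q\in\partial\Omega,\ 0<r\le r_0.
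$$
We may assume $\alpha\le\beta$, where $\beta$ is the exponent in (\ref{interior}).
For $x\in\Omega$ let $\rho=\min(\delta(x),r_0/2)$.
If $\rho=\delta(x)$, then $B(x,\rho)\subset B(Q,2\rho)$ for some $Q\in\partial\Omega$.
Otherwise $\rho=r_0/2$ and we use $\|u\|_1=1$.
In both cases the average of $u$ over $B(x,\rho)$ is at most $C\rho^\alpha$.
Applying (\ref{interior}) in this ball, we get
$$
u(x)\le C\rho^\alpha,\qquad|u(x)-u(y)|\le C|x-y|^\alpha\quad\text{if }|x-y|\le\rho/2.
$$
If $|x-y|>\rho/2$, the first inequality, used at $x$ and at $y$, gives $u(x)+u(y)\le C|x-y|^\alpha$.
The proof is complete. \qed

\section{Proof of Theorem \ref{main}}

We first approximate the domain from the inside.

\begin{lemma}\label{approx}
Let $\Omega$ be a bounded semiconvex domain.
There exist $M$, $r_0$ and sets $\Omega_j\in\mathcal D(M,r_0)$ with $\overline\Omega_j\subset\Omega$,
such that each compact subset of $\Omega$ lies in $\Omega_j$ for all large $j$.
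\end{lemma}

\begin{proof}
In $\Omega$ we have $\delta(x)=\inf_y(|x-y|-R)$, where $y$ runs over the centers of the exterior balls of radius $R$.
Hence $\nabla^2\delta\le R^{-1}I$ in $\Omega$, in the sense of distributions.

Consider a chart in which $\Omega$ lies above a graph with Lipschitz constant $M_0$, and let $K=\sqrt{1+M_0^2}$.
The ball $B(te_d,t/K)$ lies in the cone $\{y_d>M_0|y'|\}$.
So $\delta(x+te_d)\ge\delta(x)+t/K$ for $x\in\Omega$ in a smaller chart and small $t>0$.

Let $\delta_j$ be the mollification of $\delta$ at radius $1/(3j)$, and let $\Omega_j=\{\delta_j>1/j\}$. Then
$$
\{\delta>2/j\}\subset\Omega_j\subset\{\delta>2/(3j)\}.
$$
In the smaller chart $\delta_j$ is nondecreasing in $x_d$. On the level set $\{\delta_j=1/j\}$ it satisfies
$$
|\nabla\delta_j|\le1,\qquad\partial_d\delta_j\ge1/K,\qquad\nabla^2\delta_j\le R^{-1}I.
$$
For large $j$, the set $\Omega_j$ is therefore the region above a smooth graph $\psi_j$ in this chart.
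Differentiating $\delta_j(x',\psi_j(x'))=1/j$ gives $|\nabla\psi_j|\le K$ and $\nabla^2\psi_j\ge-K(1+K^2)R^{-1}I$.
Finitely many charts cover $\partial\Omega$, and the lemma follows after discarding finitely many $j$.
\end{proof}

Fix $\lambda\in(\lambda^*/2,\lambda^*)$. Below, constants do not depend on $\lambda$.
Extend $f$ by $f(0)$ to $t<0$, and let $f_j$ be its convolution with a smooth probability density supported in $(0,1/j)$.
Then $f_j$ is smooth and nondecreasing, $f(0)\le f_j\le f$, and $f_j\to f$ locally uniformly.

The function $u_\lambda$ is a bounded supersolution of
$$
-\Delta v=\lambda f_j(v)\ \text{ in }\Omega_j,\qquad v=0\ \text{ on }\partial\Omega_j.
$$
Monotone iteration gives a minimal nonnegative solution $v_j\in C^\infty(\overline\Omega_j)$, and $0<v_j\le u_\lambda$ in $\Omega_j$.
This solution is stable. Indeed, suppose that $-\Delta-\lambda f_j'(v_j)$ has a negative first Dirichlet eigenvalue on a component of $\Omega_j$,
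with positive eigenfunction $\varphi$. By Hopf's lemma and Taylor's formula, $v_j-t\varphi$ is then a nonnegative supersolution for small $t>0$.
This contradicts minimality.

Theorems \ref{holder} and \ref{second} thus apply to $v_j$, with constants independent of $j$.
Extend $v_j$ by zero. A subsequence converges weakly in $H_0^1(\Omega)$ and a.e. to a solution $v$ of (\ref{gelfand}) with $0\le v\le u_\lambda$.
By minimality, $v=u_\lambda$. With $q=2d/(d-1)$, we conclude that
\begin{equation}\label{final}
\|u_\lambda\|_{W^{1,q}(\Omega)}\le C\|u_\lambda\|_{L^1(\Omega)},\qquad
\|u_\lambda\|_{C^\alpha(\overline\Omega)}\le C\|u_\lambda\|_{L^1(\Omega)}\quad\text{if }d\le9.
\end{equation}

It remains to bound $\|u_\lambda\|_{L^1(\Omega)}$.
Let $\mu_1$ be the first Dirichlet eigenvalue of $\Omega$ and $\varphi_1>0$ a corresponding eigenfunction.
By superlinearity, $\lambda f(t)\ge2\mu_1t-C$ for $t\ge0$.
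Testing (\ref{gelfand}) with $\varphi_1$ gives $\int_\Omega u_\lambda\varphi_1\le C$.
Hence $u_\lambda$ is bounded in $L^1(\Omega')$ for each compact $\Omega'\subset\Omega$. By (\ref{final}),
$$
\|u_\lambda\|_{L^1(\Omega\setminus\Omega')}\le|\Omega\setminus\Omega'|^{1/2}\|u_\lambda\|_{L^2(\Omega)}
\le C|\Omega\setminus\Omega'|^{1/2}\|u_\lambda\|_{L^1(\Omega)}.
$$
Choosing $\Omega'$ large, we obtain $\|u_\lambda\|_{L^1(\Omega)}\le C$.

Now let $\lambda\uparrow\lambda^*$ in (\ref{final}). We get $u^*\in W_0^{1,q}(\Omega)$ in every dimension.
If $d\le9$, then $u^*\in C^\alpha(\overline\Omega)$ and $u^*$ solves (\ref{gelfand}) with $\lambda=\lambda^*$.
In particular $\Delta u^*$ is bounded.
For each exterior ball $B(y,R)$, comparison with $A(R^{-d}-|x-y|^{-d})$, where $A$ is large and independent of $y$,
shows that $u^*\le C\delta$. The interior gradient estimate for Poisson's equation then gives $\nabla u^*\in L^\infty(\Omega)$.
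Since $u^*$ vanishes on $\partial\Omega$, it is Lipschitz on $\overline\Omega$. \qed

\end{document}
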